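\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,stmaryrd}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\LK}{\mathbf{LK}}
\newcommand{\LKz}{\mathbf{LK}^0}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Or}{\mathord{\lor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\cut}{\mathbin{\bowtie}}
\newcommand{\Par}{\mathbin{\bindnasrepma}}
\newcommand{\net}[1]{\llbracket #1\rrbracket}

\title{A uniqueness theorem for classical proof nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

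\begin{document}
\maketitle

\begin{abstract}
  A calculus of proof nets with sequentialization and confluent
  cut-elimination gives a notion of identity under which every sequent
  proof equals a cut-free one. We ask what such a notion can be for
  propositional classical logic. We require a congruence, closed under
  substitution, which contains the rule permutations, the identities of
  multiplicative linear logic, and the usual bookkeeping laws for
  contraction and weakening. We assume nothing about how cuts against
  structural rules are eliminated.

  We prove that no such congruence can count axioms: for some $d\geq1$,
  it identifies $d+1$ parallel copies of an axiom with a single copy.
  Unless it counts them cyclically, with period greater than one, it is
  either trivial or \emph{exactly} the equality of the $\B$-nets of
  Lamarche and Stra\ss burger. Cyclic counting is excluded if the
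  congruence is torsion-free, and also if it validates one elementary
  instance of Gentzen's reduction for contraction. It follows that no
  calculus of nets of this kind has both polynomial-time translation and
  polynomial-time sequentialization, unless 3-SAT has subexponential
  circuits.
\end{abstract}

\section{Introduction}

The question of when two proofs are the same is usually traced to
Hilbert's 24th problem. For intuitionistic logic and for multiplicative
linear logic the accepted answer follows Prawitz~\cite{Pra,Dos}: a proof
is the same as its normal form. For classical logic the direct analogue
fails. If every one of Gentzen's reduction steps preserves identity,
then all proofs of a sequent are identical, as Lafont
observed~\cite{GLT}; Joyal's collapse of cartesian closed categories
with an involutive negation~\cite{LS86} is a semantic counterpart.

These arguments show only that not \emph{all} reductions can be
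identities. A better chosen procedure, perhaps quite unlike Gentzen's,
might still give each classical proof one informative normal form, and
much of the work on classical proof nets has been a search for such a
procedure (see~\cite{Str10}). The results so far are of three kinds.
The $\B$-nets of Lamarche and Stra\ss burger~\cite{LSnaming} have
sequentialization and confluent cut-elimination, but record so little
that they are not efficiently checkable certificates. The $\N$-nets of
the same paper and Hughes's combinatorial proofs~\cite{Hug} record more,
but their cut-elimination leads out of the class of nets that come from
sequent proofs. McKinley's expansion nets~\cite{McK} have a canonical
translation, polynomial-time correctness, sequentialization and
cut-elimination, but the last is a weak normalization theorem, and does
not assign a unique normal form to a proof. One would like to have all
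of these properties together.

The present paper shows that this is impossible, by determining the
notions of identity to which confluent cut-elimination can give rise.
Call a congruence on sequent proofs a \emph{theory} if it is closed
under substitution and contains a short list of standard identities,
none of which says how to reduce a cut against contraction. Call it
\emph{analytic} if every proof is congruent to some cut-free proof. That
cut-free proof need not be a reduct of the original, or resemble it in
any way. Our main result (Theorem~\ref{thm:main}) includes the following
statement.

\begin{quote}
  \emph{There are exactly two torsion-free analytic theories: the
  trivial one, and equality of $\B$-nets.}
\end{quote}

Here ``torsion-free'' means that if $n$ copies of one proof, placed side
by side, equal $n$ copies of another, then the two proofs are equal.
Without this hypothesis we still prove that no analytic theory keeps
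apart the proofs consisting of $1,2,3,\dots$ copies of an axiom. So no
choice of cut-elimination procedure can make expansion nets, $\N$-nets
or combinatorial proofs the normal forms of an analytic theory. Nor can
the information missing from a $\B$-net be restored by an efficiently
computable canonical sequentialization, unless the non-uniform
exponential time hypothesis fails (Theorem~\ref{thm:nogo}).

The difficulty in the proof is that we know nothing about the cut-free
form of a proof except its conclusion. We therefore look for sequents
\emph{all} of whose cut-free proofs share some feature, and for contexts
which detect that feature. Two small sequents suffice. Every cut-free
proof of the first repeats an axiom, and this forces the counting of
axioms to break down. Every cut-free proof of the second contains a
certain chain of axioms, and this forces conjunction and disjunction to
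become isomorphic once a proof of the empty sequent is adjoined. Proofs
are then matrices, and we show that the matrices are $\B$-nets.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} defines theories, and
Section~\ref{sec:variant} introduces the variant calculus in which most
calculations take place. Section~\ref{sec:existing} reviews the existing
notions of identity. Section~\ref{sec:analytic} states the main theorem
and compares it with earlier results. Section~\ref{sec:coeff} develops
the tools for observing a proof in an unknown theory, and
Section~\ref{sec:proof} proves the theorem. The consequence for
complexity is in Section~\ref{sec:search}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Formulae, sequents and proofs}

Formulae are built by $\land$ and $\lor$ from literals $a,\bar a$ and
constants $\top,\bot$, and $\bar A$ is the De Morgan dual of $A$. As
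in~\cite{McK}, a sequent is a finite forest of formulae, so that
different occurrences of a formula can be told apart. A \emph{leaf} is
an occurrence of a literal, and a \emph{link} of a formula or sequent is
a pair of its leaves with dual labels.

We write $\LK$ for the following calculus, which includes mix.
\[
\frac{}{\bar A,A}\,\id_A \qquad
\frac{}{\top}\,1 \qquad
\frac{\G,A,B}{\G,A\lor B}\,\lor \qquad
\frac{\G,A\quad \D,B}{\G,\D,A\land B}\,\land
\]
\[
\frac{\G,A,A}{\G,A}\,\C \qquad
\frac{\G}{\G,A}\,\W_A \qquad
\frac{\G\quad\D}{\G,\D}\,\textsc{Mix} \qquad
\frac{\G,A\quad\D,\bar A}{\G,\D}\,\textsc{Cut}
\]
The proofs obtained from $f$ and $g$ by these rules are written
$\Or f$, $f\land g$, $\C f$, $\W_Af$, $f\oplus g$ and $f\cut g$, the
active occurrences being understood. We also write $\C$ and $\W$ for
several contractions or weakenings; contracting zero occurrences means
weakening. If $f$ and $g$ prove the same sequent, their \emph{sum}
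$f+g$ is the proof $\C(f\oplus g)$ of that sequent, and $nf$ is the sum
of $n$ copies of $f$.

The \emph{graph} of a proof is its proof structure: it has a node for
each inference other than mix, and an edge for each formula occurrence,
running from the node that introduces it to the node that uses it or to
the conclusion. Weakening nodes are not attached to anything. In a
cut-free proof, each conclusion is the root of a tree in this graph.

\subsection{Theories of proof identity}

\begin{definition}
  The \emph{basic identities} are the following.
  \begin{itemize}
  \item[(P)] \emph{Permutations.} Consecutive inferences which do not
    interfere may be permuted; this includes cut and mix. Cut and mix
    are symmetric in their premisses, and mix is associative.
  \item[(L)] \emph{Linear identities.}
    \begin{gather*}
      \id_A\cut f=f,\qquad (f\land g)\cut\Or h=f\cut(g\cut h),\qquad
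      1\cut\W_\bot f=f,\\
      \id_{A\land B}=\Or(\id_A\land\id_B),\qquad \id_\top=\W_\bot1.
    \end{gather*}
  \item[(C)] \emph{Contraction} is associative and commutative, has
    weakening as its unit, and is pointwise on disjunctions: from
    $\G,A,B,A,B$, forming two disjunctions and contracting them equals
    contracting twice and forming one disjunction.
  \item[(W)] \emph{Weakening} can be pushed to subformulae:
    \[
      \W_{A\lor B}f=\Or\W_A\W_Bf,\quad
      \W_{A\land B}(f\oplus g)=\W_Af\land\W_Bg,\quad
      \W_\top f=f\oplus1 .
    \]
  \end{itemize}
\end{definition}

The identities (P) and (L) make proofs into a $*$-autonomous category.
The identities (C) are those whose failure in Robinson's nets~\cite{Rob}
is criticized in \cite[Section~4.1]{McK}. The first two identities of (W) are used
in \cite[Section~3]{McK} to remove weakenings, and the third is the
nullary case of the second.

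\begin{definition}
  A \emph{theory} is an equivalence relation $\approx$ between
  $\LK$-proofs of the same sequent which contains the basic identities,
  is preserved by every rule, and is preserved by substitution of
  formulae for proposition symbols. It is \emph{analytic} if every proof
  is equivalent to a cut-free proof, called a \emph{cut-free form} of
  it. It is \emph{trivial} if any two proofs of the same sequent are
  equivalent.
\end{definition}

By (L) we may and do take cut-free proofs to use $\id$ only on literals;
``axiom'' will mean such an instance of $\id$. In any theory, the rule
$\lor$ is invertible up to $\approx$, by a cut against $\id\land\id$.
By (P) and (C), sum is associative and commutative, it commutes with the
rules $\lor$, $\C$ and $\W$, and $f\oplus g\approx\W f+\W g$.

\section{A variant sequent calculus with an empty proof}
\label{sec:variant}

It is awkward to delete part of an $\LK$-proof, because a weakening
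needs a premiss. We therefore let $\LKz$ be $\LK$ with one more rule
$\varnothing$, which has no premisses and concludes the empty sequent.
This calculus is unsound: weakening $\varnothing$ gives a proof $0_\G$
of any $\G$. It serves as a notation for proofs with a spare $\top$.

For an $\LKz$-proof $f$ of $\G$, define an $\LK$-proof $f^\top$ of
$\G,\top$ as follows. Replace $\varnothing$ by $1$, weaken every other
initial sequent by $\top$, and contract the two spare copies of $\top$
after each binary inference. Given a theory $\approx$, put
\[ f\sim g \quad\mbox{if and only if}\quad f^\top\approx g^\top. \]

\begin{lemma}
\label{lem:stable}
  The relation $\sim$ is preserved by rules and substitutions, and
  contains the basic identities and $f\oplus\varnothing\sim f$. If
  $\approx$ is analytic, every $\LKz$-proof is $\sim$-equivalent to a
  cut-free one. For $\LK$-proofs $f,g,h$ of one sequent:
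  \begin{enumerate}
  \item $f\approx g$ implies $f\sim g$;
  \item $f\sim g$ implies $h+f\approx h+g$;
  \item $f\sim0$ implies $h+f\approx h$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (P) and (C), the contractions on the spare $\top$ can be moved to
  the end of $f^\top$, where their order is immaterial and they absorb
  the added weakenings. This gives the first sentence; for
  $f\oplus\varnothing$ use
  $\C(f^\top\oplus1)\approx\C\W_\top f^\top\approx f^\top$. Let $t$ be a
  cut-free form of $f^\top$. Removing the ancestors of the spare $\top$
  from $t$ gives a cut-free $\LKz$-proof $t'$ with $t'^\top\approx t$,
  so $f\sim t'$.

  For an $\LK$-proof $f$ we have $f^\top\approx\W_\top f\approx f\oplus1$,
  which gives (1). It also gives $f^\top\cut\W_\bot h\approx f\oplus h$,
  while $0^\top\cut\W_\bot h\approx\W h$. Contracting gives (2) and (3).
\end{proof}

Since $\W_Af\sim f\oplus0_A$, weakening behaves in $\LKz$ like an
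initial sequent. The usual canonicity of multiplicative nets with mix
(see~\cite{Bel}) therefore applies.

\begin{lemma}
\label{lem:graph}
  Two $\LKz$-proofs with the same graph are $\sim$-equivalent, where
  $\varnothing$ contributes no node. Two weakening-free $\LK$-proofs
  with the same graph are $\approx$-equivalent.
\end{lemma}
\begin{proof}
  By (P), a proof is a mix of proofs with connected graphs. By induction
  on its length, a connected proof can be permuted to end with any given
  terminal $\lor$- or $\C$-node, or with any given terminal $\land$- or
  cut-node whose removal disconnects the graph. So the second proof can
  be made to end as the first does, and the claim follows by induction.
\end{proof}

We use this lemma without mention, and apply the basic identities
locally in graphs.

\section{Existing notions of identity for classical proofs}
\label{sec:existing}

\subsection{$\B$-nets}

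The \emph{flow graph} of a proof $f$ \cite{Bus} has as vertices the
leaves of all sequents in $f$. Its edges lead from each negative leaf of
an instance of $\id$ to the matching positive leaf; from each positive
leaf to its immediate descendant; from each negative leaf to its
immediate ancestors; and from each positive leaf of a cut formula to the
matching negative leaf of the other cut formula. The \emph{$\B$-net}
$\net f$ is the set of links of the conclusion whose ends are joined by
a directed path. Put $f\approx_\B g$ if $\net f=\net g$. The following
is due to Lamarche and Stra\ss burger~\cite{LSnaming}, and goes back in
part to Andrews~\cite{And}. We include a proof since our nets do not
record uses of the rule for $\top$.

\begin{proposition}
\label{prop:bnets}
  The relation $\approx_\B$ is an analytic theory, and
  $\net{f+g}=\net f\cup\net g$. From a cut-free proof $h$ of $\G$ and a
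  set $K\supseteq\net h$ of links of $\G$, one can compute in polynomial
  time a cut-free proof with net $K$.
\end{proposition}
\begin{proof}
  The net of a compound or substituted proof is determined by the nets
  of its parts, and the basic identities preserve nets by inspection.
  For the last claim, take the axiom for a link $\ell\in K$ and build
  around each of its ends the formula of $\G$ containing that end.
  Missing disjuncts are supplied by weakening, and missing conjuncts by
  weakened copies of $h$. After mixing with $h$ and contracting, we have
  a proof with net $\net h\cup\{\ell\}$. Add these proofs to $h$.

  It remains to find, for any $f$, a cut-free $h$ with
  $\net h\subseteq\net f$. Call $K$ \emph{correct} if $\G$ is true under
  every assignment of truth values to its individual leaves which makes
  an end of each link of $K$ true. Given such an assignment for
  $\net f$, mark the vertices reachable from a false negative leaf of
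  $\G$. Declare the marked positive and the unmarked negative vertices
  true. By induction every sequent of $f$ is now true, and each leaf of
  $\G$ now true was true before. So $\net f$ is correct. Correctness
  passes from conclusion to premisses of $\lor$ and of the
  context-sharing rule for $\land$, which is derivable. A correct set on
  a sequent of literals and constants is nonempty unless $\top$ is
  present. Decomposing $\G$ by these two rules therefore yields $h$.
\end{proof}

A $\B$-net has size polynomial in its conclusion, so a polynomial-time
test for correctness would give $\mathbf{NP}=\mathbf{coNP}$.

\subsection{Nets which count axioms}

Robinson's nets, $\N$-nets, combinatorial proofs and expansion nets all
distinguish the proofs $\id_a,\,2\,\id_a,\,3\,\id_a,\dots$ of
$\bar a,a$. There is no difficulty in finding a \emph{theory} which does
so: count the paths in the flow graph, with values in
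$\N\cup\{\infty\}$. It is known that particular ways of composing
$\N$-nets and combinatorial proofs produce objects with no cut-free
sequent proof \cite{Str10,Hug,McK}. These examples leave open whether
another composition would succeed.

\subsection{Categorical models and other calculi}

The models of F\"uhrmann and Pym~\cite{FP} interpret cut-reduction as an
order, and so do not ask for analyticity. Neither do the axioms of
Stra\ss burger~\cite{Str07} or the models of Lamarche~\cite{Lam}. Other
approaches change the rules or give up some of the basic identities.
These include polarized and asymmetric systems~\cite{Gir,GM}, the models
of Bellin, Hyland, Robinson and Urban~\cite{BHRU}, and Massaioli's
invariants for the context-sharing calculus~\cite{Mas}. Our theorem
explains why some such departure is needed in order to obtain anything
finer than $\B$-nets.

\section{Analytic theories}
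\label{sec:analytic}

Let $\spl=\Or(\id_A\oplus\id_B)$, a proof of $\bar A\lor\bar B,A,B$. To
\emph{split} a conclusion $A\land B$ is to cut it against $\spl$. If
that conclusion comes from a contraction, Gentzen's reduction duplicates
$\spl$. This step is an identity of the theory if
\begin{equation}
\label{eq:gentzen}
  (\C f)\cut\spl\ \approx\ \C\big((f\cut\spl)\cut\spl\big)
\end{equation}
for all proofs $f$ of sequents $\G,A\land B,A\land B$. Note that $\spl$
contains neither contraction nor weakening.

\begin{theorem}[Uniqueness]
\label{thm:main}
  Let $\approx$ be an analytic theory. Then there is a $d\geq1$ with
  $(d+1)\,\id_a\approx\id_a$. Moreover, the following are equivalent:
  \begin{enumerate}
  \item[(a)] $\approx$ is trivial or is $\approx_\B$;
  \item[(b)] $\approx$ is torsion-free: for $n\geq1$, $nf\approx ng$
    implies $f\approx g$;
  \item[(c)] $n\,\id_a\approx(n+1)\,\id_a$ for some $n\geq1$;
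  \item[(d)] $\approx$ satisfies \eqref{eq:gentzen}.
  \end{enumerate}
\end{theorem}

Suppose that a calculus of nets for $\LK$ has a normalizing, confluent
cut-elimination which is compatible with the rules and with
substitution, and that normal forms respect the basic identities. Then
``having the same normal net'' is a theory, and it is analytic if normal
nets sequentialize into cut-free proofs. Under any of (b), (c) or (d),
the theorem determines both the normal nets and the result of
normalization. The unconditional part gives the following.

\begin{corollary}
  No analytic theory distinguishes all cut-free proofs with different
  expansion nets. The same holds for Robinson's nets with mix, for
  $\N$-nets and for combinatorial proofs.
\end{corollary}

\subsection{Comparison with earlier collapse and coherence theorems}

The arguments of Lafont and Joyal assume that particular cuts against
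structural rules reduce in particular ways. Lamarche and
Stra\ss burger~\cite{LSfree} characterize their nets as the free
Boolean category satisfying an additional ``graphical'' condition, and
Do\v sen and Petri\'c~\cite{DP} prove a related coherence theorem from
an equational axiomatization. Recently, Lengyel~\cite{Len} showed that
the Do\v sen--Petri\'c category has no substitution congruence other
than equality and the total one. These results start from axioms which
make the links a complete invariant, and the last rules out coarser
notions of identity. Theorem~\ref{thm:main} derives such axioms from the
mere existence of cut-free forms, and so also rules out finer and
incomparable notions.

\section{Coefficients of proofs}
\label{sec:coeff}

From now on $\approx$ is a fixed analytic theory. Unless we say
otherwise, proofs are in $\LKz$ and are considered up to $\sim$.

\subsection{Erasure and projection}

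To \emph{erase} a conclusion $A$ is to cut it against $0_{\bar A}$. Let
$\nabla_A=\C(\id_A\land\id_A)$, a proof of $\bar A\land\bar A,A$. By
(L), every contraction can be written as $\C f\sim\nabla_A\cut\Or f$.

\begin{lemma}
\label{lem:erase}
  \begin{enumerate}
  \item A cut-free proof without axioms is equivalent to $0$. So is
    every proof of a sequent without links.
  \item Erasing the conclusion of a $\lor$-, $\land$- or $\C$-node is
    the same as removing the node and erasing both its premisses.
  \item Erasing a conclusion of a cut-free proof removes its tree and
    the axioms entering that tree. Ends of those axioms which lie in
    other trees become weakenings.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) follows from (W), the unit law in (C), and the existence of
  cut-free forms. For $\lor$ and $\land$, (2) follows from (W) and (L).
  For contraction, erasing $a$ in $\nabla_a$ gives a proof of
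  $\bar a\land\bar a$, which is $0\land0$ by (1); now substitute $A$ for
  $a$. Finally (3) follows from (2), since $\id\cut0\sim0$ and every
  proof of the empty sequent is $\varnothing$.
\end{proof}

Put $m\equiv n$ if $m\,\id_a\sim n\,\id_a$, where $0\,\id_a=0$. This is
a congruence on $(\N,+)$ which does not depend on $a$. Let $S$ be the
quotient monoid. We write $S=\B$ if $0\not\equiv1$ and $1\equiv2$, and
then order $S$ by $0<1$.

Consider a sequent of literals, and identify each of its links $\ell$
with the weakened axiom on $\ell$. Since sums commute with $\C$ and
$\W$, and a mix is a sum of weakened proofs, every cut-free proof of the
sequent is a sum of links. Hence every proof $f$ of it satisfies
\begin{equation}
\label{eq:matrix}
  f\sim\sum_\ell n_\ell\,\ell .
\end{equation}
If $f$ is an $\LK$-proof, the same holds with $\approx$, omitting the
terms with $n_\ell=0$. Erasing everything but the ends of $\ell$ leaves
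$n_\ell\,\id$. So the class $f_\ell\in S$ of $n_\ell$ is determined by
$f$; we call it the \emph{coefficient} of $\ell$. The coefficients
determine $f$ up to $\sim$. Contracting literals adds coefficients, and
erasing a literal leaves those of the remaining links unchanged.

We extend coefficients to other sequents. Let $\varphi_A$ be the
expanded identity on $A$ with the tree of $A$ removed, so that its
conclusions are $\bar A$ and the leaves of $A$. For a leaf $x$ of $A$,
the \emph{thread} $\tau_x$ is $\varphi_A$ with the other leaves of $A$
erased. By Lemma~\ref{lem:erase} and the unit law, it is the only
cut-free proof of $\bar A,x$ whose one axiom joins $x$ to its dual in
$\bar A$. To \emph{project} a conclusion $A$ onto $x$ is to cut it
against $\tau_x$. If $\ell=\{x,y\}$ is a link whose ends lie in
different conclusions of $f$, then $f_\ell=f_{xy}$ is the coefficient
left after projecting these onto $x$ and $y$ and erasing the other
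conclusions.

\subsection{Observing a proof through a contraction}

By (L), projecting the conclusion of a $\lor$- or $\land$-node is the
same as projecting one premiss and erasing the other. We have no such
rule for contraction, but we can compute its effect on coefficients.

\begin{lemma}[Additivity]
\label{lem:add}
  Let $f$ prove $\G,A,A$. Let $x$ be a leaf of $A$, with copies
  $x_1,x_2$, and let $y$ be a dual leaf of $\G$. Then
  $(\C f)_{xy}=f_{x_1y}+f_{x_2y}$.
\end{lemma}
\begin{proof}
  By projecting and erasing we may assume that $\G$ is the literal $y$.
  Write $A=A_0\sigma$, where the leaves of $A_0$ carry distinct
  proposition symbols and $\sigma$ substitutes literals for them. Let
  $x$ be labelled $a$ in $A_0$.

  Project $\nabla_{A_0}$ onto $x$, and take a cut-free form of the
  resulting proof of $\bar A_0\land\bar A_0,a$. Every axiom in it has an
  end at $a$. So it is $\C t$, where $t$ proves
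  $\bar A_0\land\bar A_0,a,\dots,a$ and each $a$ is the end of an axiom.
  Erasing all but one of these copies of $a$ leaves a proof with one
  axiom, which is $\tau_x\land0$ or $0\land\tau_x$. Suppose that these
  cases occur $n_1$ and $n_2$ times.

  The projection of $\C f$ is $\C(t\sigma\cut\Or f)$, and
  $t\sigma\cut\Or f$ proves a sequent of literals. Computing its
  coefficients by erasure and adding them gives
  \[ (\C f)_{xy}=n_1f_{x_1y}+n_2f_{x_2y}. \]
  The numbers $n_1,n_2$ do not depend on $f$. Take for $f$ a thread
  weakened by a second copy of $A$. The unit law gives $n_1\equiv1$, and
  symmetrically $n_2\equiv1$.
\end{proof}

\begin{corollary}
\label{cor:count}
  If $f$ is cut-free and the ends of $\ell$ lie in different
  conclusions, then $f_\ell$ is the class of the number of axioms
  joining them.
\end{corollary}
\begin{proof}
  Remove the nodes of the two trees one at a time from the root, using
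  (L) at logical nodes and Lemma~\ref{lem:add} at contractions. When
  only axiom ends and weakenings remain, apply Lemma~\ref{lem:erase}.
\end{proof}

We shall also need to cut a contraction against a proof which is not a
thread. Here we obtain only an inequality.

\begin{lemma}[Monotonicity]
\label{lem:mono}
  Suppose $S=\B$. Let $f$ prove $p,q,Y,\dots,Y$, where $p,q$ are
  literals and $Y$ has no links. Let $\C f$ be obtained by contracting
  all copies of $Y$, and $f_1$ by erasing all but the first. Let
  $\sigma$ be a substitution of literals which makes $p$ and $q$ dual,
  and let $e$ prove $\bar Y\sigma$. Then the coefficient of
  $f_1\sigma\cut e$ is at most that of $(\C f)\sigma\cut e$.
\end{lemma}
\begin{proof}
  Take $f$ cut-free. An axiom entering a copy of $Y$ has its other end
  at $p$ or $q$. For the axioms entering copies other than the first,
  detach that end from the contractions above $p$ or $q$. This gives a
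  proof $g$ of $p,q,\Sigma,Y,\dots,Y$ from which $f$ is recovered by
  contracting $\Sigma$ into $p,q$. By Lemma~\ref{lem:erase}, erasing
  $\Sigma$ in $g$ gives $f_1$ weakened by the other copies of $Y$.

  Let $h$ be obtained from $g\sigma$ by contracting the copies of
  $Y\sigma$ and cutting against $e$. It proves a sequent of literals.
  Erasing $\Sigma\sigma$ in $h$ gives $f_1\sigma\cut e$, and contracting
  it gives $(\C f)\sigma\cut e$. So the first coefficient is a summand
  of the second.
\end{proof}

\section{Proof of the uniqueness theorem}
\label{sec:proof}

We now use the fact that cut-free forms exist in the sound calculus
$\LK$. Soundness enters in the following form. In a cut-free proof,
choose one premiss of each $\land$-node. Call an end of an axiom
\emph{exposed} if the path from it down to its conclusion enters every
$\land$-node it meets through the chosen premiss.

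\begin{lemma}
\label{lem:exposed}
  In a cut-free $\LK$-proof of a sequent without $\top$, every choice
  exposes both ends of some axiom.
\end{lemma}
\begin{proof}
  Climb the sequent proof from its root, taking the chosen premiss at
  each $\land$ and either premiss at each mix, until an axiom is
  reached.
\end{proof}

\subsection{Axioms cannot be counted}

Let $a,u,v$ be distinct proposition symbols, and put
$X=(\bar a\land u)\land\bar a$ and $Y=(a\land v)\land a$.

\begin{lemma}
\label{lem:dup}
  Every cut-free $\LK$-proof of $X,\bar u,Y,\bar v$ has at least two
  axioms on $u$ or at least two on $v$.
\end{lemma}
\begin{proof}
  Suppose not. Call a $\land$-node \emph{special} if it lies below an
  end of an axiom on $u$ or $v$. Each of the trees of $X$ and $Y$ has at
  most one special node for the inner conjunction and one for the outer.
  At every other node choose the premiss containing $u$ or $v$.

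  First choose the left premiss at all special nodes. The axiom given by
  Lemma~\ref{lem:exposed} must then be on $a$, with its ends above the
  two special inner nodes. In particular both special outer nodes exist,
  and this axiom is above their left premisses. Next choose the right
  premiss at the special outer nodes. We obtain an axiom above both
  their right premisses. In the sequent proof, each of the two special
  outer inferences is thus the point at which the branches from these
  two axioms meet. There is only one such point, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:period}
  There is a $d\geq1$ with $(d+1)\,\id_a\approx\id_a$.
\end{proposition}
\begin{proof}
  If $d\equiv0$ for some $d\geq1$, this is Lemma~\ref{lem:stable}(3). So
  assume that no positive integer is congruent to $0$.

  Let $\rho(a,u)=\C((\id_a\land\id_u)\land\id_a)$, a proof of
  $X,\bar u,a$, and let $t$ be a cut-free form in $\LK$ of
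  \[ F=\rho(a,u)\cut\rho(\bar a,v), \]
  which proves $X,\bar u,Y,\bar v$. By Lemma~\ref{lem:dup} and symmetry,
  we may suppose that $t$ has at least two axioms on $u$. By (P) and
  (C), $t\approx\C t'$, where $t'$ is a cut-free proof of
  $X,\bar u,\bar u,Y,\bar v$ with an axiom ending at each $\bar u$.

  Project $X$ onto $u$ and $Y$ onto its last leaf. The two threads
  consist of an axiom followed by weakenings and disjunctions, so they
  are $\LK$-proofs. By (L) and the unit law, the projections of
  $\rho(a,u)$ and $\rho(\bar a,v)$ are $\W_a\id_u$ and
  $\W_{\bar v}\id_a$. So the projection of $F$ is
  $\approx\W_a\W_{\bar v}\id_u$.

  The projection of $t'$ is an $\LK$-proof of
  $u,\bar u,\bar u,a,\bar v$. By \eqref{eq:matrix} it is
  $\approx n_1\ell_1+n_2\ell_2$, where $\ell_1,\ell_2$ are the two
  links. Projecting $Y$ and then erasing $a$ is the same as erasing $Y$,
  so by Corollary~\ref{cor:count} each $n_i$ is congruent to a positive
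  integer. Hence $n_1,n_2\geq1$. Contracting the two copies of $\bar u$,
  we obtain
  \[ \W_a\W_{\bar v}\,\id_u\ \approx\
     \W_a\W_{\bar v}\big((n_1+n_2)\,\id_u\big). \]
  Substitute $u$ for $a$ and $v$, and remove the weakenings by
  contraction.
\end{proof}

\begin{remark}
\label{rem:subst}
  Closure under substitution is inessential to the failure of counting.
  The argument applies Lemmas~\ref{lem:erase} and~\ref{lem:add} only to
  formulae without links, and Lemma~\ref{lem:add} only to leaves whose
  label occurs once. For these, their proofs need no substitution.
  Working with $\equiv$ separately for $u$ and $v$, and erasing the
  weakenings at the last step, we find by Lemma~\ref{lem:stable} that
  two different multiples of $\id_u$, or of $\id_v$, are identified.
  Thus it does not help to treat $a$ and $\bar a$ differently during
  cut-elimination.
\end{remark}

\subsection{Chains and loops}

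\begin{definition}
  A \emph{loop} is an $\LKz$-proof of $v\land\bar v$ whose splitting is
  equivalent to $\id_v$.
\end{definition}

To construct a loop we use the sequent consisting of
\[ X_1=\bar a\land u,\qquad X_2=\bar a\land\bar u,\qquad
   Y_1=a\land v,\qquad Y_2=a\land\bar v. \]
In a cut-free proof of it, call the $\land$-nodes \emph{copies} of the
formulae they introduce. A \emph{chain} consists of one copy of each of
the four formulae, joined in a path by three axioms, in the pattern
$X$--$Y$--$Y$--$X$ or $Y$--$X$--$X$--$Y$.

\begin{lemma}
\label{lem:chain}
  Every cut-free $\LK$-proof of $X_1,X_2,Y_1,Y_2$ contains a chain.
\end{lemma}
\begin{proof}
  Suppose not. If an axiom joins a copy of $X_i$ to a copy of $Y_j$, say
  that the first has \emph{type} $j$ and the second has type $i$. Call
  two copies \emph{partners} if an axiom on $u$ or $v$ joins them. Call
  a copy \emph{active} if both it and one of its partners have a type.
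  Since there is no chain, an active copy has exactly one type, and
  active partners have the same type.

  Choose the left premiss, which is $a$ or $\bar a$, in the following
  copies: those without a type; active copies of $Y_j$ of type $i=j$;
  and active copies of $X_i$ of type $j\neq i$. Choose the right premiss
  in all others.

  If both ends of an axiom on $u$ or $v$ were exposed, it would join
  active partners. But these have the same type and different indices,
  so one of them chose its left premiss. If both ends of an axiom
  between copies of $X_i$ and $Y_j$ were exposed, both copies would be
  active, and we would have both $i=j$ and $i\neq j$. This contradicts
  Lemma~\ref{lem:exposed}.
\end{proof}

\begin{proposition}
\label{prop:loop}
  If $S=\B$, there is a loop.
\end{proposition}
\begin{proof}
  Let $\pi(a,u)$ be the proof of $X_1,X_2,a$ obtained by conjoining a
  copy of $\id_a$ to each end of $\id_u$ and contracting the two
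  occurrences of $a$. Let $t$ be a cut-free form in $\LK$ of
  $F=\pi(a,u)\cut\pi(\bar a,v)$. The substitutions $u\mapsto\bar u$ and
  $(a,u,v)\mapsto(\bar a,v,u)$ preserve $F$ up to a permutation of its
  conclusions. So by Lemma~\ref{lem:chain} we may assume that $t$
  contains a chain $X_1$--$Y_1$--$Y_2$--$X_2$.

  \medskip\noindent\emph{A context which detects the chain.}
  Take fresh symbols $b,c$ and the substitutions
  \[ \sigma_0:a\mapsto b\land c,\qquad \sigma_1:b\mapsto\bar v,\qquad
     \sigma_2:c\mapsto v,\qquad \sigma=\sigma_0\sigma_1\sigma_2, \]
  applied from left to right. Each of the formulae
  \[ Y_1\sigma_0\sigma_1=(\bar v\land c)\land v,\qquad
     Y_2\sigma_0\sigma_2=(b\land v)\land\bar v \]
  has exactly one link. Let $e_1,e_2$ be the proofs of their duals
  consisting of the axiom on that link, a weakening and two
  disjunctions. In contrast,
  \begin{equation}
  \label{eq:pure}
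    Y_1\sigma_0\sigma_2=(b\land v)\land v,\qquad
    Y_2\sigma_0\sigma_1=(\bar v\land c)\land\bar v
  \end{equation}
  have no links.

  Let $f$ prove $A_1,A_2,Y_1,Y_2$, where each $A_i$ is $X_i$ or
  $\bar a$. Let $x$ be the leaf of $A_1\sigma$ which comes from
  $\bar b$, and $y$ the leaf of $A_2\sigma$ which comes from $\bar c$.
  They are labelled $v$ and $\bar v$. Define
  \[ Q(f)=\big((f\sigma\cut e_1\sigma)\cut e_2\sigma\big)_{xy}. \]
  This depends only on the class of $f$, so $Q(F)=Q(t)$.

  \medskip\noindent\emph{The value on $t$.}
  Remove the trees of $X_1$ and $X_2$ from $t$. Of the axiom ends so
  uncovered, keep the two on the chain and erase the rest. This gives a
  proof $s$ of $\bar a,\bar a,Y_1,Y_2$. By (L) and Lemma~\ref{lem:add},
  $Q(t)$ is a sum of which $Q(s)$ is one term.

  Let $s_1$ be obtained from $s$ by erasing the copies of $Y_1$ which
  are not on the chain, instead of contracting them. Let $s_2$ be
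  obtained from $s_1$ by doing the same for $Y_2$. Then
  $Q(s_1)\leq Q(s)$. To see this, undo the contractions on $Y_1$ in $s$,
  substitute by $\sigma_0\sigma_2$ only, project the first two
  conclusions, and cut $Y_2\sigma_0\sigma_2$ against $e_2$. By
  \eqref{eq:pure}, Lemma~\ref{lem:mono} applies to the result, with the
  substitution $\sigma_1$ and the proof $e_1\sigma_2$. Exchanging the
  roles of the indices $1$ and $2$ gives $Q(s_2)\leq Q(s_1)$.

  By Lemma~\ref{lem:erase}, $s_2$ consists of a copy of $\id_a$
  conjoined to each end of $n\,\id_v$, for some $n\geq1$. As
  $n\,\id_v\sim\id_v$, no contraction remains. The identities (L) now
  reduce the proof defining $Q(s_2)$ to a single axiom, together with
  cuts $0\cut0\sim\varnothing$. Hence $Q(s_2)=1$, and so $Q(t)=1$.

  \medskip\noindent\emph{The value on $F$.}
  Projecting $X_1\sigma_0$ onto $\bar b$ and $X_2\sigma_0$ onto $\bar c$
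  in $\pi(a,u)\sigma_0$ erases the axiom on $u$, and leaves the proof
  \[ \C\big((\id_b\land0_c)\oplus(0_b\land\id_c)\big)
     \quad\mbox{of}\quad \bar b,\bar c,b\land c. \]
  Replacing the mix by a conjunction on $\bar b,\bar c$ gives a proof
  $r$ of $\bar b\land\bar c,\,b\land c$, and the displayed proof is
  obtained from $r$ by splitting $\bar b\land\bar c$. Therefore
  \[ L=r\sigma\cut
     \big((\pi(\bar a,v)\sigma\cut e_1\sigma)\cut e_2\sigma\big) \]
  is a proof of $v\land\bar v$ whose splitting has coefficient $Q(F)=1$.
\end{proof}

\subsection{Feedback and matrices}

In categorical terms, a loop makes the $*$-autonomous category of
$\LKz$-proofs compact closed. The connection between feedback and the
invertibility of mix is due to Blute, Cockett and Seely~\cite{BCS}; we
verify directly what we need. The \emph{flattening} $f^\flat$ is
obtained by cutting each conclusion $A$ of $f$ against $\varphi_A$. It
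proves the sequent of leaves of the conclusion of $f$.

\begin{proposition}
\label{prop:matrix}
  Suppose that there is a loop. Then $s=s+1$ for some $s\in S$. If
  moreover $S=\B$, then $f\sim g$ if and only if $\net f=\net g$.
\end{proposition}
\begin{proof}
  For a proof $h$ of $\G,A,\bar A$, let $\fb_A(h)$ be the proof of $\G$
  obtained by cutting $\Or h$ against an instance of the loop. By (P),
  feedbacks commute with each other and with inferences on other
  conclusions. If $A$ is a conclusion of $f$ and $\bar A$ of $g$, the
  definition of a loop gives
  \begin{equation}
  \label{eq:yank}
    \fb_A(f\oplus g)\sim f\cut g .
  \end{equation}

  \noindent\emph{Flattening is injective.}
  For a proof $h$ of $\G,A,B$, put
  $j(h)=\fb_A\fb_B(h\oplus(\id_A\land\id_B))$, a proof of
  $\G,A\land B$. By (L) and \eqref{eq:yank},
  \[ j(h)\cut\spl\sim\fb_A\fb_B(h\oplus\id_A\oplus\id_B)\sim h,\qquad
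     j(f\cut\spl)\sim f\cut\id_{A\land B}\sim f. \]
  So splitting is a bijection on classes. So is the inversion of a
  disjunction, and so is the erasure of a constant, because
  $\id_\top\sim0_\top\oplus0_\bot$. Flattening is a composite of these
  operations. Hence $f\sim g$ if and only if $f^\flat$ and $g^\flat$
  have the same coefficients.

  For a proof $h$ of $\G,A,B,\bar A,\bar B$ we also have, on performing
  the outer feedback first,
  \[ \fb_{A\land B}\big(j(\Or h)\big)\sim
     \fb_A\fb_B\big(\Or h\cut(\id_A\land\id_B)\big)\sim\fb_A\fb_B(h). \]
  By induction on the cut formula, $(f\cut g)^\flat$ is therefore
  obtained from $f^\flat\oplus g^\flat$ by feedback on each matching
  pair of leaves of the cut formulae.

  \medskip\noindent\emph{Feedback on a literal.}
  Consider a sequent $x,x',y,y'$, where $x,x'$ are labelled $\bar a$ and
  $y,y'$ are labelled $a$. Let $H$ be the sum of the links $xy'$, $x'y$
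  and $x'y'$. Let $s$ be the coefficient of $\fb(H)$, where the feedback
  is on $x',y'$.

  Let $\mu$ and $\delta$ be the proofs $\C(\id_a\oplus\id_a)$ of
  $x,x',a$ and of $\bar a,y,y'$. Apply two feedbacks to
  $\mu\oplus\delta$, one on $x',y'$ and one on the contracted literals.
  If the one on $x',y'$ is done first, \eqref{eq:yank} gives a copy of
  $H$, and the final coefficient is $s$. If the other is done first, we
  get $\mu\cut\delta$. By erasure and the unit law its four coefficients
  are $1$, so it is the sum of $H$ and the link $xy$. The final
  coefficient is then $s+1$. Thus $s=s+1$.

  Now let $S=\B$, so that $s=1$. Let $h$ prove any sequent of literals
  containing dual occurrences $x',y'$. We claim that a link $xy$ has
  coefficient $1$ in $\fb(h)$ exactly when, in $h$, either $xy$ has
  coefficient $1$ or both $xy'$ and $x'y$ do. Indeed, by
  \eqref{eq:matrix} we can write $h\sim\C(h_0\oplus h_1)$, where $h_1$
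  consists of the links meeting $x'$ or $y'$, with their other ends kept
  separate. Then $\fb(h)\sim\C(h_0\oplus\fb(h_1))$. By erasure, each
  coefficient of $\fb(h_1)$ is that of $\fb(\id\oplus\id)$ or of
  $\fb(H)$, and both are $1$.

  \medskip\noindent\emph{The coefficients are the net.}
  We show by induction on $f$ that the links with coefficient $1$ in
  $f^\flat$ are those of $\net f$. This is immediate for initial
  sequents, $\W$, $\lor$, $\land$ and mix. For a cut, the claim just
  proved says that each feedback removes one pair of matching leaves
  while preserving reachability between the others, as required. Since
  $\C f\sim\nabla_A\cut\Or f$, it remains to treat $\nabla_A$. If the
  leaves of $A$ carry distinct symbols, every link of
  $\bar A\land\bar A,A$ belongs to $\net{\nabla_A}$, and has coefficient
  $1$ by Corollary~\ref{cor:count}. The general case follows by
  substituting literals in \eqref{eq:matrix}.
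\end{proof}

\subsection{Removing the empty proof}

So far we have determined $\sim$. By Lemma~\ref{lem:stable}(2), for
$\LK$-proofs $f$ and $g$,
\begin{equation}
\label{eq:double}
  f\sim g\quad\mbox{implies}\quad f+f\approx f+g\approx g+g .
\end{equation}
To determine $\approx$ we must show that every proof equals its double.

\begin{proposition}
\label{prop:idem}
  If $S=\B$ and $2\,\id_a\approx\id_a$, then $f+f\approx f$ for every
  $\LK$-proof $f$.
\end{proposition}
\begin{proof}
  We work in $\LK$. Write $f:A\to B$ for a proof of $\bar A,B$, write
  $\circ$ for cut, and let $\otimes$ and $\Par$ be the actions of
  $\land$ and $\lor$ on such maps. Contracting two instances of $\id_A$,
  joined by conjunction or by mix, gives maps
  \[ \nabla:A\lor A\to A,\quad \Delta:A\to A\land A,\quad
     \mu:A\land A\to A,\quad \delta:A\to A\lor A, \]
  and $f+g\approx\nabla\circ(f\Par g)\circ\delta$. By hypothesis and
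  substitution, $\nabla\circ\delta\approx\id$ at every formula.

  Call $f$ \emph{copyable} if $\delta\circ f\approx(f\Par f)\circ\delta$.
  A copyable map satisfies $f\approx\nabla\circ\delta\circ f\approx f+f$.
  Copyable maps are closed under composition. Since contraction is
  pointwise on $\bar A\lor\bar B$, we have
  \[ \delta_{A\land B}\approx w\circ(\delta_A\otimes\Delta_B),\qquad
     w:(A\lor A)\land(B\land B)\to(A\land B)\lor(A\land B), \]
  where $w$ is the linear proof pairing the first $A$ with the first $B$
  and the second with the second. As $w$ is natural in $A$, if $f$ is
  copyable then so is $f\otimes\id$, and symmetrically so is
  $\id\otimes f$.

  The map $\mu_a$ is copyable. Indeed, after inverting disjunctions,
  both sides of the required identity prove $\bar a,\bar a,a,a$ with all
  four coefficients equal to $1$. By \eqref{eq:matrix} and the
  hypothesis, both are $\approx$ the sum of the four links. Hence
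  $\mu_a\otimes\mu_b$ is copyable. Inverting disjunctions, we find that
  $p\approx p+p$, where $p$ is the first of the following two proofs of
  $\bar a,\bar a,\bar b,\bar b,a\land b$:
  \[ p=\C(\id_a\oplus\id_a)\land\C(\id_b\oplus\id_b),\qquad
     q=\C\big((\id_a\land\id_b)\oplus(\id_a\land\id_b)\big). \]
  They have the same net, so $p+p\approx q+q$ by
  Propositions~\ref{prop:loop} and~\ref{prop:matrix} and
  \eqref{eq:double}. Also $q\approx g+h$, where $g,h$ are weakened
  copies of $\id_a\land\id_b$. Since $2g\sim g$ and $2h\sim h$, two uses
  of Lemma~\ref{lem:stable}(2) give $q+q\approx q$. Therefore
  $p\approx q$.

  Substitute arbitrary formulae in $p\approx q$, cut against two copies
  each of proofs $f$ and $g$, and contract their contexts. We obtain
  \[ (f+f)\land(g+g)\approx(f\land g)+(f\land g). \]
  Now $f+f\approx f$ follows by induction on a cut-free form of $f$. For
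  axioms it is the hypothesis; we have $1+1\approx\C\W_\top1\approx1$;
  doubling commutes with $\lor$, $\C$, $\W$ and mix by (P) and (C); and
  we have just seen that it commutes with $\land$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $d$ be given by Proposition~\ref{prop:period}; then
  $(n+d)\,\id\approx n\,\id$ for all $n\geq1$. Clearly (a) implies (b)
  and (d). Since $d\,(2\,\id)\approx d\,\id$, (b) implies (c).

  Assume (d). Conjoin $0$ to each end of $\id_v$ so as to obtain two
  copies of $v\land\bar v$, and contract them. By \eqref{eq:gentzen},
  which transfers to $\sim$, and the unit law, the result is a loop. So
  $s\equiv s+1$ for some integer $s$, by Proposition~\ref{prop:matrix}.
  Then $1\equiv1+sd\equiv2+sd\equiv2$, and so $d\,\id\sim\id$. By
  Lemma~\ref{lem:stable}(2), $\id\approx\id+d\,\id\approx2\,\id$, which
  gives (c).

  Assume (c). Then
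  $\id\approx(1+nd)\,\id\approx(2+nd)\,\id\approx2\,\id$, so either
  $0\equiv1$ or $S=\B$. In the first case $\id_A\sim0$ for every $A$.
  Cutting each conclusion of a proof against $\id$ then shows that every
  proof is $\sim0$. By Lemma~\ref{lem:stable}(3),
  $f\approx f+g\approx g$ for any two proofs of a sequent, and the
  theory is trivial. In the second case,
  Propositions~\ref{prop:loop} and~\ref{prop:matrix} show that $\sim$ is
  equality of nets. By Lemma~\ref{lem:stable}(1), \eqref{eq:double} and
  Proposition~\ref{prop:idem}, it agrees with $\approx$ on $\LK$-proofs.
\end{proof}

\section{Canonical nets and proof search}
\label{sec:search}

By Theorem~\ref{thm:main}, a normal net can carry no more information
than a $\B$-net. It might still be written at greater length, for
instance as a $\B$-net together with a canonically chosen certificate.
We now show that no representation at all can be computed and
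sequentialized efficiently. Results of this kind are known for
multiplicative linear logic with units~\cite{HH}, where the obstacle is
the hardness of deciding proof identity. Here identity is easy to
decide, and the obstacle is proof search. The tournament in the proof is
Ko's argument for P-selective sets~\cite{Ko}.

\begin{theorem}
\label{thm:nogo}
  Let $\approx$ be an analytic theory satisfying one of the conditions
  (a)--(d). Suppose that there are polynomial-time functions $N$, from
  cut-free $\LK$-proofs to strings, and $R$, from strings to cut-free
  $\LK$-proofs, such that $f\approx g$ implies $N(f)=N(g)$, and
  $R(N(f))$ has the same conclusion as $f$. Then there are circuits of
  size polynomial in $s$ which find a tree-like resolution refutation of
  every CNF of size at most $s$ that has one of size at most $s$.
  Consequently 3-SAT on $n$ variables has circuits of size $2^{o(n)}$.
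\end{theorem}
\begin{proof}
  Given a cut-free proof of $\G$, use Proposition~\ref{prop:bnets} to
  compute one whose net contains every link of $\G$, and apply $N$ and
  $R$. By Theorem~\ref{thm:main} the result depends only on $\G$; call
  it $c(\G)$. Thus $c(\G)$ can be computed in polynomial time from
  \emph{any} cut-free proof of $\G$.

  If $\G$ and $\D$ share no proposition symbols, a cut-free proof of
  $\G,\D$ yields in polynomial time a cut-free proof of $\G$ or of $\D$.
  This is an induction on the proof. An axiom lies on one side. At a
  conjunction belonging to $\G$, if either premiss yields a proof of its
  part of $\D$ we weaken that proof, and otherwise we apply the rule.
  The other cases are immediate.

  Fix $s$, and let $T$ be the set of sequents with a cut-free proof of
  at most $s$ bits, so that $|T|<2^{s+1}$. For distinct $\G,\D\in T$,
  list them in lexicographic order and rename them apart in a fixed way.
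  Say that the one whose proof is extracted from $c(\G,\D)$ \emph{beats}
  the other. From the two sequents and a short proof of either, we can
  compute a proof of the winner in time polynomial in $s$. Every
  nonempty subset of $T$ has a member beaten by at least half of the
  others. Choosing such members repeatedly gives a set $T_0$ of at most
  $s+1$ sequents such that each member of $T\setminus T_0$ beats a
  member of $T_0$. A polynomial-size circuit which stores short proofs
  for $T_0$ therefore finds a cut-free proof of every sequent in $T$.

  A tree-like refutation of a CNF $\phi$ is, up to a polynomial, a
  decision tree which finds a falsified clause. Let $\G_\phi$ consist of
  the negations of the clauses, bracketed to the right, and the formulae
  $x\land\bar x$ for the variables $x$. A decision tree gives a cut-free
  proof of $\G_\phi$, with a conjunction on $x\land\bar x$ for each
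  query. Conversely, climb a cut-free proof of $\G_\phi$, querying the
  left conjunct at each $\land$ and going left if it is false. Each
  formula in the current sequent is then either a false literal, or a
  final segment of a member of $\G_\phi$ whose earlier literals are
  true. At an axiom, one more query finds a true member of $\G_\phi$,
  and hence a falsified clause. Both translations take polynomial time,
  which proves the first claim.

  For the second we use de Rezende's reduction~\cite{Rez}. For some
  $s(n)=2^{o(n)}$, it maps a 3-CNF on $n$ variables, in time
  $s(n)^{O(1)}$, to a CNF which has a tree-like refutation of size
  $s(n)^{O(1)}$ if the input is satisfiable, and requires size
  $s(n)^{\omega(1)}$ otherwise. Apply our circuit to this CNF and check
  whether the output is a refutation.
\end{proof}

\section{Conclusion}

Prawitz's proposal, that a proof is the same as its normal form, has
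exactly one nontrivial torsion-free realization in the symmetric
classical sequent calculus with its basic identities. It is the equality
of $\B$-nets. In particular, idempotence of the sum of proofs, which
might have seemed an artefact of that model, is forced. Nets which serve
as efficient certificates, as expansion nets do, must give up the
identification of a proof with a cut-free form, or one of the other
requirements of Section~\ref{sec:prelim}. Three questions remain.

\subsubsection*{Cyclic counting}

We have not determined whether there are analytic theories in which the
least $d$ with $(d+1)\,\id\approx\id$ exceeds one. Such a theory would
identify an axiom with $d+1$ copies of itself but not with two copies,
and would refute the reduction \eqref{eq:gentzen}.

\subsubsection*{Congruences not closed under substitution}

Uniqueness fails for these: one may record links only on a chosen set of
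proposition symbols. By Remark~\ref{rem:subst} they still cannot count
all axioms, but we have not classified them.

\subsubsection*{Deep inference}

Lemmas~\ref{lem:dup} and~\ref{lem:chain} concern the shape of cut-free
sequent proofs. Cut-free deep inference has more proofs, and it would be
interesting to know which theories become possible when these are
allowed as normal forms.

\begin{thebibliography}{99}

\bibitem{And}
P.~B. Andrews.
\newblock Refutations by matings.
\newblock {\em IEEE Transactions on Computers}, C-25:801--807, 1976.

\bibitem{Bel}
G.~Bellin.
\newblock Subnets of proof-nets in multiplicative linear logic with MIX.
\newblock {\em Mathematical Structures in Computer Science},
  7(6):663--699, 1997.

\bibitem{BHRU}
G.~Bellin, M.~Hyland, E.~Robinson, and C.~Urban.
\newblock Categorical proof theory of classical propositional calculus.
\newblock {\em Theoretical Computer Science}, 364(2):146--165, 2006.

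\bibitem{BCS}
R.~Blute, J.~R.~B. Cockett, and R.~A.~G. Seely.
\newblock Feedback for linearly distributive categories: traces and
  fixpoints.
\newblock {\em Journal of Pure and Applied Algebra}, 154:27--69, 2000.

\bibitem{Bus}
S.~R. Buss.
\newblock The undecidability of $k$-provability.
\newblock {\em Annals of Pure and Applied Logic}, 53:75--102, 1991.

\bibitem{Dos}
K.~Do\v sen.
\newblock Identity of proofs based on normalization and generality.
\newblock {\em Bulletin of Symbolic Logic}, 9:477--503, 2003.

\bibitem{DP}
K.~Do\v sen and Z.~Petri\'c.
\newblock {\em Proof-Theoretical Coherence}.
\newblock King's College Publications, 2004.

\bibitem{FP}
C.~F\"uhrmann and D.~Pym.
\newblock Order-enriched categorical models of the classical sequent
  calculus.
\newblock {\em Journal of Pure and Applied Algebra}, 204(1):21--78, 2006.

\bibitem{Gir}
J.-Y. Girard.
\newblock A new constructive logic: classical logic.
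\newblock {\em Mathematical Structures in Computer Science},
  1(3):255--296, 1991.

\bibitem{GLT}
J.-Y. Girard, Y.~Lafont, and P.~Taylor.
\newblock {\em Proofs and Types}.
\newblock Cambridge University Press, 1989.

\bibitem{GM}
S.~Guerrini and A.~Masini.
\newblock Proof nets for classical logic.
\newblock {\em Notre Dame Journal of Formal Logic}, 62(2):303--343, 2021.

\bibitem{HH}
W.~Heijltjes and R.~Houston.
\newblock No proof nets for MLL with units: proof equivalence in MLL is
  PSPACE-complete.
\newblock In {\em Proceedings of CSL-LICS}, 2014.

\bibitem{Hug}
D.~J.~D. Hughes.
\newblock Towards Hilbert's 24th problem: combinatorial proof invariants.
\newblock {\em Electronic Notes in Theoretical Computer Science},
  165:37--63, 2006.

\bibitem{Ko}
K.-I. Ko.
\newblock On self-reducibility and weak P-selectivity.
\newblock {\em Journal of Computer and System Sciences}, 26:209--221,
  1983.

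\bibitem{Lam}
F.~Lamarche.
\newblock Exploring the gap between linear and classical logic.
\newblock {\em Theory and Applications of Categories}, 18(17), 2007.

\bibitem{LSfree}
F.~Lamarche and L.~Stra\ss burger.
\newblock Constructing free Boolean categories.
\newblock In {\em Proceedings of LICS}, pages 209--218, 2005.

\bibitem{LSnaming}
F.~Lamarche and L.~Stra\ss burger.
\newblock Naming proofs in classical propositional logic.
\newblock In {\em Proceedings of TLCA}. Springer, 2005.

\bibitem{LS86}
J.~Lambek and P.~J. Scott.
\newblock {\em Introduction to Higher Order Categorical Logic}.
\newblock Cambridge University Press, 1986.

\bibitem{Len}
F.~Lengyel.
\newblock Maximality of the Do\v sen--Petri\'c Boolean category.
\newblock arXiv:2611.19496, 2026.

\bibitem{Mas}
F.~Massaioli.
\newblock On the semantics of proofs in classical sequent calculus.
\newblock arXiv:2307.16594, 2023.

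\bibitem{McK}
R.~McKinley.
\newblock Canonical proof nets for classical logic.
\newblock arXiv:1203.4084, 2012.

\bibitem{Pra}
D.~Prawitz.
\newblock Ideas and results in proof theory.
\newblock In {\em Proceedings of the Second Scandinavian Logic
  Symposium}, pages 235--307. North-Holland, 1971.

\bibitem{Rez}
S.~F. de~Rezende.
\newblock Automating tree-like resolution in time $n^{o(\log n)}$ is
  ETH-hard.
\newblock Electronic Colloquium on Computational Complexity, TR21-033,
  2021.

\bibitem{Rob}
E.~Robinson.
\newblock Proof nets for classical logic.
\newblock {\em Journal of Logic and Computation}, 13(5):777--797, 2003.

\bibitem{Str07}
L.~Stra\ss burger.
\newblock On the axiomatisation of Boolean categories with and without
  medial.
\newblock {\em Theory and Applications of Categories}, 18(18), 2007.

\bibitem{Str10}
L.~Stra\ss burger.
\newblock What is the problem with proof nets for classical logic?
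\newblock In {\em Proceedings of CiE}, pages 406--416. Springer, 2010.

\end{thebibliography}

\end{document}
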